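\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ot}{\otimes}
\newcommand{\otc}{\otimes\cdots\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\proof}{\noindent{\em Proof.}\enspace}
\newcommand{\qed}{\nobreak\quad\nobreak$\Box$\medbreak}
\newenvironment{statement}[1]
 {\par\bigskip\noindent{\bf #1.}\enspace\itshape\ignorespaces}{\par\medskip}

\begin{document}

\title{A short proof of Manivel's vanishing theorem\\
for ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The search for an analogue in higher rank of the Kodaira-Akizuki-Nakano
theorem \cite{an} goes back to P.A. Griffiths \cite{gr}. It was pursued by
J. Le Potier, M. Schneider, J-P. Demailly, L. Ein and R. Lazarsfeld among
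others \cite{de1,el,lp1,lp2,sch}, with results adapted to particular tensor
powers or particular bidegrees. In 1996, L. Manivel \cite{m2} gathered many of
them into one statement, valid in every bidegree. The purpose of this note is
to give a short and elementary proof of his theorem.

Throughout, $X$ is a smooth complex projective variety of dimension $n$,
carrying a vector bundle $E$ of rank $e\geq 1$ and a line bundle $L$. Our
standing hypothesis is that
\begin{equation}
\mbox{$E$ and $L$ are both nef, and one of them is ample.}\tag{H}
\end{equation}

\begin{statement}{Theorem A (Manivel)}
Assume {\rm (H)}, and let $k_1,\ldots,k_l$ and $j_1,\ldots,j_m$ be integers.
If $p+q>n+\sum_{s=1}^m(e-j_s)$, then
$$H^{p,q}(X,S^{k_1}E\otc S^{k_l}E\ot\Wedge^{j_1}E\otc\Wedge^{j_m}E
\ot(\det E)^{l+n-p}\ot L)=0.$$
\end{statement}

One convention is implicit here, as in \cite{m2}, and in the statements
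below. If all the exponents are zero, so that the coefficient bundle is $L$
alone, then it is $L$ that has to be ample. This is unavoidable, since
$H^{n,n}(X,\cO_X)\neq 0$.

For $p=n$, Theorem A contains the theorems of Griffiths ($l=1$, $m=0$),
Demailly ($m=0$), Le Potier ($l=0$, $m=1$) and, for a single bundle,
Ein and Lazarsfeld ($l=0$). None of these will be used.

\smallskip
To our knowledge, the original proof is the only one that covers the whole
theorem. It takes place on fibre products of projective bundles. The first page
of the Borel-Le Potier spectral sequence is computed there by Bott's theorem, in
terms of Schur powers of hook shape, and the hooks are then realized as summands
of products of symmetric and exterior powers. An induction in two steps
follows, in which the second step applies the first to an auxiliary variety.
A quick argument, also due to Manivel, is available for $p=n$ and $m=0$
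\cite[7.3.B]{laz}. The later theorems of F. Laytimi and W. Nahm
\cite{ln1,ln3}, which rely on the same spectral sequence over Grassmann or flag
bundles, and the analytic ones of K. Liu and X. Yang \cite{ly}, give different
vanishing ranges.

\smallskip
We work instead with {\em polynomial differential forms on the total space} of
$E^*\oplus\cdots\oplus E^*$. If $y$ denotes linear coordinates on a fibre of
$E^*$, the forms of degree $k$ in $y$ and $j$ in $dy$ make up
$S^kE\ot\Wedge^jE$. Fix the weight $a=k+j$ and take $j$ as large as possible.
What remains is $\Wedge^aE$ if $a\leq e$, and $S^{a-e}E\ot\det E$ if $a\geq e$.
The two kinds of factors in Theorem A thus belong to a single family, and the
theorem follows from one short exact sequence, by one induction during which
$X$, $E$ and $L$ stay fixed. Bott's theorem, the hooks, the analysis of the
spectral sequence and the second step all disappear. The only cohomological
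inputs are the Kodaira-Akizuki-Nakano theorem and the cohomology of line
bundles on projective space.

Several ideas are borrowed. The filtration of forms by their degree along the
base was used by Le Potier and Schneider \cite{lp1,sch}. The induction on
$n-p$, in which each new symmetric power absorbs one copy of $\det E$, is
Manivel's. Passing to a direct sum of bundles is the device of \cite{el} and
\cite[7.3.B]{laz} for $p=n$. Finally, Lemma C below is an algebraic relative of
Nakano's theorem for weakly $1$-complete manifolds \cite{nak}, and its proof
uses an exterior power of the classical first jet sequence of $\cO(1)$.

\medskip
Manivel also expresses his theorem in terms of the Schur powers
$S_{\lambda}E$. We write $\lambda^*_s$ for the length of the $s$-th column of
a partition $\lambda$, and $l(\lambda)$ for the number of its non-zero parts.

\begin{statement}{Theorem A' (Manivel)}
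Assume {\rm (H)}, and let $l(\lambda)\leq e$ and $0\leq l<e$. Then
$$H^{p,q}(X,S_{\lambda}E\ot(\det E)^{l+n-p}\ot L)=0\quad\mbox{if}\quad
p+q>n+\sum_{s,\;\lambda_s^*>l}(e-\lambda_s^*).$$
\end{statement}

This is deduced from Theorem A as in \cite{m2}. Let $m=\lambda_{l+1}$, and
build the diagram of $\lambda$ by laying down its first $m$ columns, then
completing its first $l$ rows. Pieri's rules show that $S_{\lambda}E$ is a
direct summand of
$\bigotimes_{s\leq m}\Wedge^{\lambda^*_s}E\ot
\bigotimes_{i\leq l}S^{\lambda_i-m}E$.

\smallskip
Section 2 contains the complete proof of Theorem A. In the last section, we show
that a small variation of it lowers the exponent $l+n-p$ to $l+\min(n-p,n-q)$.
This gives the symmetry between $p$ and $q$ which was proposed by Demailly
\cite{de2} and left open in \cite{m2}.

\section{Proof of Theorem A}

We work in the algebraic category and write $D=\det E$. We use the following
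standard facts.
\begin{itemize}
\item[(i)] If $A$ is an ample line bundle on a smooth complex projective
variety $Y$, then $H^q(Y,\Omega_Y^s\ot A)=0$ for $s+q>\dim Y$ \cite{an}.
\item[(ii)] On $\PP^{v-1}$ over a noetherian ring, $\cO(k)$ has no higher
cohomology when $k>-v$, and its sections are then the homogeneous polynomials
of degree $k$ \cite[III.5.1]{ha}.
\item[(iii)] Direct sums and determinants of nef (resp.\ ample) bundles are nef
(resp.\ ample). If a vector bundle $V$ and a line bundle $M$ satisfy (H), and
$\pi:Y\to X$ is the bundle of hyperplanes of $V$, then $\cO_Y(w)\ot\pi^*M$ is
ample for all $w>0$ \cite[1.4, 1.7, 6.1, 6.2]{laz}.
\end{itemize}

\subsection{On homogeneous differential forms}

For a sequence $a=(a_1,\ldots,a_N)$ of non-negative integers, we set
$|a|=\sum a_i$ and
$$c_i=\min(a_i,e),\qquad \delta(a)=\sum_{i=1}^N(e-c_i),\qquad
F_a=\bigotimes_{i=1}^N\bigl(\Wedge^{c_i}E\ot S^{a_i-c_i}E\bigr).$$
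Thus $F_j=\Wedge^jE$ for $0\leq j\leq e$, and $F_{k+e}=S^kE\ot D$ for
$k\geq 0$. In particular
\begin{equation}\label{absorb}
\Wedge^jE\ot S^kE\ot D=F_{(j,k+e)},\qquad \delta(j,k+e)=e-j.
\end{equation}

Let $T$ be the total space of $(E^*)^{\oplus N}$. Over a small affine open
subset of $X$, choose a basis $dx_1,\ldots,dx_n$ of $\Omega^1_X$ and a frame of
$E$. The frame gives linear coordinates $y_i=(y_{i1},\ldots,y_{ie})$ on the
$i$-th copy of $E^*$. A form on $T$ has {\em weight} $a$ if, for each $i$,
rescaling the $i$-th copy by $t\in\CC^*$ multiplies it by $t^{a_i}$. In other
words, it has degree $a_i$ in $y_i$ and $dy_i$ together. We define a vector
bundle on $X$ by
$$W_a^p=\mbox{the sheaf of forms on $T$ of weight $a$ and degree }
p+\textstyle\sum c_i.$$

\begin{statement}{Lemma B}
There is an exact sequence
\begin{equation}\label{seq}
0\lra K\lra W_a^p\lra\Omega_X^p\ot F_a\lra 0,
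\end{equation}
in which $K$ is a successive extension of the bundles
\begin{equation}\label{pieces}
\Omega_X^{p+u}\ot\bigotimes_{i=1}^N
\bigl(\Wedge^{c_i-u_i}E\ot S^{a_i-c_i+u_i}E\bigr),
\end{equation}
where $0\leq u_i\leq c_i$ and $u=\sum u_i>0$.
\end{statement}

\proof Locally, $W_a^p$ has a basis of monomials in the $dx$, $y_i$ and $dy_i$.
Such a monomial contains at most $c_i$ of the differentials $dy_i$, say
$c_i-u_i$. It then has degree $a_i-c_i+u_i$ in $y_i$, and degree $p+u$ in $dx$.
A change of frame $y_i\mapsto g(x)y_i$ sends $dy_i$ to $g\,dy_i+(dg)y_i$, and
the last term raises the degree in $dx$. The decreasing filtration by this
degree is therefore globally defined, and its graded piece of degree $p+u$ is
the direct sum of the bundles (\ref{pieces}) with $\sum u_i=u$. For $u=0$, this
is the quotient $\Omega_X^p\ot F_a$. \qed

\begin{statement}{Lemma C}
Assume {\rm (H)}. If $|a|>0$ and $r\geq 0$, then
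$$H^q(X,W_a^p\ot D^r\ot L)=0\quad\mbox{for}\quad p+q>n+\delta(a).$$
\end{statement}

\proof Put $w=|a|$, $s=p+\sum c_i$ and $M=D^r\ot L$. Let $U\subset T$ be the
complement of the zero section, so that $\pi:Y=U/\CC^*\to X$ is the bundle of
hyperplanes of $E^{\oplus N}$. Since $\dim Y=n+Ne-1$, our inequality reads
$(s-1)+q>\dim Y$.

Let $\cG$ be the sheaf on $Y$ of $s$-forms on $U$ that are homogeneous of
degree $w$ under $\CC^*$. Locally on $Y$, we have $U=Y\times\CC^*$ with a
coordinate $z$ on $\CC^*$, and such a form is uniquely written
$z^w(\alpha+\frac{dz}{z}\wedge\beta)$, where $\alpha$ and $\beta$ are forms on
$Y$. Contraction with the Euler field $z\,\partial/\partial z$ sends it to
$z^w\beta$, whence an exact sequence
$$0\lra\Omega_Y^s(w)\lra\cG\lra\Omega_Y^{s-1}(w)\lra 0.$$
By (i) and (iii), we get $H^q(Y,\cG\ot\pi^*M)=0$.

Locally on $X$, the same form is uniquely written
$\sum f_{IJ}\,dx_I\wedge dy_J$, where $y$ stands for all the $Ne$ fibre
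coordinates and $f_{IJ}$ is homogeneous of degree $w-|J|$. So over a small
affine open subset of $X$, the sheaf $\cG$ is a direct sum of line bundles
$\cO(w-|J|)$ on $\PP^{Ne-1}$, with $w-|J|>-Ne$. By (ii), $\cG$ has no higher
direct images, and $\pi_*\cG$ is the sheaf of $s$-forms on $T$ that are
homogeneous of degree $w$. Hence $H^q(X,\pi_*\cG\ot M)=0$. Now $\pi_*\cG$ is
the direct sum of its weight spaces, and $W_a^p$ is one of them. \qed

\subsection{The induction}

We prove, by descending induction on $p$, that for every sequence $a$ of any
length with $|a|>0$,
\begin{equation}\label{main}
H^{p,q}(X,F_a\ot D^r\ot L)=0\quad\mbox{if}\quad r\geq n-p
\quad\mbox{and}\quad p+q>n+\delta(a).
\end{equation}
This is trivial for $p>n$. Let $p\leq n$, so that $r\geq 0$, and tensor
(\ref{seq}) by $D^r\ot L$. The middle term has no $H^q$, by Lemma C. It is
therefore enough to check that each bundle (\ref{pieces}), tensored by
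$D^r\ot L$, has no $H^{q+1}$.

In (\ref{pieces}), a factor with $u_i=0$ is still $F_{a_i}$. There are
$h\leq u$ other factors. We give one copy of $D$ to each of them and apply
(\ref{absorb}). Our bundle becomes
$$\Omega_X^{p+u}\ot F_{a'}\ot D^{r-h}\ot L,\qquad\mbox{with}\quad
\delta(a')=\delta(a)+u,\quad |a'|>0.$$
Since $r-h\geq n-(p+u)$ and $(p+u)+(q+1)>n+\delta(a')$, its $H^{q+1}$ vanishes
by induction. This proves (\ref{main}).

\smallskip
In Theorem A, we may suppose that $p\leq n$, $k_i\geq 0$ and $0\leq j_s\leq e$,
since the group is zero otherwise. Take $r=n-p$ and
$$a=(k_1+e,\ldots,k_l+e,j_1,\ldots,j_m).$$
Then $F_a\ot D^r\ot L$ is the bundle of the theorem, and
$\delta(a)=\sum(e-j_s)$. If $|a|>0$, we conclude by (\ref{main}). If $|a|=0$,
the bundle is $D^r\ot L$, which is ample (by our convention when $r=0$), and we
conclude by (i). \qed

\section{An application to a problem of Demailly}

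Demailly \cite{de2} proposed that a twist of $S_{\lambda}E$ by the power
$l(\lambda)+\min(n-p,n-q)$ of $\det E$ might suffice for vanishing in all
degrees $p+q>n$. As explained in \cite{m2}, the motivation was a possible
degeneration of the Borel-Le Potier spectral sequence, which turned out to fail
\cite{m1}. Conditions symmetric in $p$ and $q$ were later found for hooks,
without a determinant twist, in \cite{ln1,ln3}. We have not been able to
consult the paper \cite{ln2} by the same authors, and we claim no priority for
the statements of this section.

In the induction above, passing from $q$ to $q+1$ may cost several copies of
$D$, because several factors change at once. If we treat the factors one at a
time, it costs a single copy.

\begin{statement}{Theorem D}
Theorems A and A' remain true when $(\det E)^{l+n-p}$ is replaced by
$(\det E)^{l+\min(n-p,n-q)}$.
\end{statement}

\proof Note that $W^p_{\emptyset}=\Omega_X^p$ for the empty sequence, and that
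$W_a^p=0$ for $p>n$, by Lemma B. Let $k\geq 0$ and $c=\min(k,e)$. We filter
$W^p_{(a,k)}$ as in the proof of that lemma, but now by the total degree in the
differentials $dx,dy_1,\ldots,dy_N$, leaving out those of the last copy of
$E^*$. This gives an exact sequence
\begin{equation}\label{seq2}
0\lra K'\lra W^p_{(a,k)}\lra W^p_a\ot F_k\lra 0,
\end{equation}
in which $K'$ is a successive extension of the bundles
$$W_a^{p+u}\ot\Wedge^{c-u}E\ot S^{k-c+u}E,\qquad 1\leq u\leq c.$$

We claim that for any two sequences $a$ and $b$ with $|a|+|b|>0$,
$$H^q(X,W_a^p\ot F_b\ot D^r\ot L)=0$$
if $r\geq\min(n-p,n-q)$ and $p+q>n+\delta(a)+\delta(b)$. This is trivial if $p>n$
or $q>n$, so we may suppose that $r\geq 0$. We use descending induction on $q$
and, for fixed $q$, induction on the length of $b$.

If $b$ is empty, the claim is Lemma C. Otherwise, write $b=(k,b')$ and tensor
(\ref{seq2}) by $F_{b'}\ot D^r\ot L$. The middle term has no $H^q$, because
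$b'$ is shorter than $b$. By (\ref{absorb}), the left term is a successive
extension of the bundles
$$W_a^{p+u}\ot F_{b''}\ot D^{r-1}\ot L,\qquad b''=(c-u,\;k-c+u+e,\;b'),$$
for $1\leq u\leq c$. Here $\delta(b'')=\delta(b)+u$ and
$r-1\geq\min(n-p-u,\,n-q-1)$, so these bundles have no $H^{q+1}$, by the
induction on $q$. The claim follows.

When $a$ is empty, the claim is (\ref{main}) under the weaker condition
$r\geq\min(n-p,n-q)$. Both theorems are deduced from it as before. \qed

Since $S_{\lambda}E$ is a direct summand of
$\bigotimes_{i\leq l(\lambda)}S^{\lambda_i}E$, the case $m=0$ gives Demailly's
exponent.

\begin{statement}{Corollary E}
Assume {\rm (H)}. For every non-zero partition $\lambda$,
$$H^{p,q}(X,S_{\lambda}E\ot(\det E)^{l(\lambda)+\min(n-p,n-q)}\ot L)=0
\quad\mbox{for}\quad p+q>n.$$
\end{statement}

Demailly also raised the possibility that this exponent is optimal. Our
argument says nothing about that question.

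\begin{thebibliography}{99}

\bibitem{an} Y. Akizuki, S. Nakano, {\em Note on Kodaira-Spencer's proof of
Lefschetz theorems}, Proc. Japan Acad. {\bf 30} (1954), 266--272.

\bibitem{de1} J-P. Demailly, {\em Vanishing theorems for tensor powers of an
ample vector bundle}, Invent. Math. {\bf 91} (1988), 203--220.

\bibitem{de2} J-P. Demailly, {\em Vanishing theorems for tensor powers of a
positive vector bundle}, in Geometry and Analysis on Manifolds, Lecture Notes
in Math. {\bf 1339}, Springer, 1988, 86--105.

\bibitem{el} L. Ein, R. Lazarsfeld, {\em Syzygies and Koszul cohomology of
smooth projective varieties of arbitrary dimension}, Invent. Math. {\bf 111}
(1993), 51--67.

\bibitem{gr} P.A. Griffiths, {\em Hermitian differential geometry, Chern
classes, and positive vector bundles}, in Global Analysis (Papers in Honor of
K. Kodaira), 1969, 185--251.

\bibitem{ha} R. Hartshorne, {\em Algebraic Geometry}, Springer, 1977.

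\bibitem{ln1} F. Laytimi, W. Nahm, {\em Vanishing theorems for products of
exterior and symmetric powers}, arXiv:math/9809064.

\bibitem{ln2} F. Laytimi, W. Nahm, {\em On a vanishing problem of Demailly},
Int. Math. Res. Not. (2005), no. 47, 2877--2889.

\bibitem{ln3} F. Laytimi, W. Nahm, {\em A general vanishing theorem},
arXiv:1211.6283.

\bibitem{laz} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I, II},
Springer, 2004.

\bibitem{lp1} J. Le Potier, {\em Annulation de la cohomologie \`a valeurs dans
un fibr\'e vectoriel holomorphe positif de rang quelconque}, Math. Ann.
{\bf 218} (1975), 35--53.

\bibitem{lp2} J. Le Potier, {\em Cohomologie de la grassmannienne \`a valeurs
dans les puissances ext\'erieures et sym\'etriques du fibr\'e universel},
Math. Ann. {\bf 226} (1977), 257--270.

\bibitem{ly} K. Liu, X. Yang, {\em Effective vanishing theorems for ample and
globally generated vector bundles}, arXiv:1303.3301.

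\bibitem{m1} L. Manivel, {\em Un th\'eor\`eme d'annulation pour les puissances
ext\'erieures d'un fibr\'e ample}, J. reine angew. Math. {\bf 422} (1991),
91--116.

\bibitem{m2} L. Manivel, {\em Vanishing theorems for ample vector bundles},
Invent. Math. {\bf 127} (1997), 401--416. We refer to the version
arXiv:alg-geom/9603012.

\bibitem{nak} S. Nakano, {\em Vanishing theorems for weakly $1$-complete
manifolds II}, Publ. RIMS {\bf 10} (1974), 101--110.

\bibitem{sch} M. Schneider, {\em Ein einfacher Beweis des Verschwindungssatzes
f\"ur positive holomorphe Vektorraumb\"undel}, Manuscripta Math. {\bf 11}
(1974), 95--101.

\end{thebibliography}

\end{document}
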